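\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{times}

\newcommand{\rz}{\mathbb{R}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\nz}{\mathbb{N}}
\newcommand{\co}{C^\infty_0}
\newcommand{\Hilbert}{\mathcal{H}}
\newcommand{\Di}{\mathcal{D}'}
\newcommand{\DiE}{\mathcal{E}'}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\amsc}{\mbox{$a\mu \mathrm{SC}$}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Quantum fields on analytic spacetimes:\\
A real-variable proof of the Reeh-Schlieder theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Strohmaier, Verch and Wollenberg
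that the analytic microlocal spectrum condition implies the Reeh-Schlieder
property on real analytic spacetimes. The proof starts from the Fourier
estimate which defines the analytic wavefront set. It needs neither Hilbert
space valued microlocal analysis nor any form of the edge-of-the-wedge or
Holmgren theorem. Taking the tensor product of a matrix element with its
complex conjugate turns one-sided decay of the Fourier transform into
two-sided decay, and what remains is the identity theorem for real analytic
functions of one variable.
\end{abstract}

{\small \bf Mathematics Subject Classification (2020):} 81T05, 81T20, 35A18

\section{Introduction}

The vacuum of a relativistic quantum field is so strongly correlated that
operations in an arbitrarily small region suffice to approximate every
vector in its Hilbert space. This is the content of the theorem of Reeh and
Schlieder \cite{RS}. To be specific, let $\Phi$ be a scalar quantum field on
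a spacetime $M$, acting on a Hilbert space $\Hilbert$ with cyclic vector
$\Omega$. Then $\Omega$ has the Reeh-Schlieder property if for every
non-void open set $O \subset M$ the vectors
$$
 \Phi(f_1) \cdots \Phi(f_m)\Omega, \qquad f_i \in \co(O), \quad m \geq 0,
$$
span a dense subspace of $\Hilbert$. In Minkowski spacetime one deduces this
from positivity of the energy, by holomorphic continuation and the
edge-of-the-wedge theorem \cite{StrW}.

A generic curved spacetime has no time translations, and the role of
positivity of the energy is taken by the microlocal spectrum condition of
Brunetti, Fredenhagen and K\"ohler \cite{BFK}. Strohmaier, Verch and
Wollenberg introduced its analytic version (``\amsc'') and showed that it
implies the Reeh-Schlieder property \cite[Thm.~5.4]{SVW}. Their proof has
two parts. They develop analytic wavefront sets of Hilbert space valued
distributions in order to pass from the correlation functions to matrix
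elements. They then apply the microlocal Holmgren theorem
\cite[Thm.~8.5.6$'$]{Hor}, by which both conormal directions of a
hypersurface touching the support of a distribution from one side lie in its
analytic wavefront set. The later treatment by Strohmaier and Witten
\cite{SW1,SW2}, for a related class of states, rests on this theorem as well.

Most of the difficulty lies in the second part. The spectrum condition gives
regularity in only one of the two conormal directions, and the proofs known
to us deal with this by complex analysis. H\"ormander
\cite[Secs.~8.4,~8.5]{Hor} reduces the problem to one variable by the
calculus of analytic wavefront sets, and then uses the representation of
distributions as boundary values of holomorphic functions. Sj\"ostrand
\cite{Sj} applies the maximum principle to the FBI transform; see
\cite{DKSU} for an account.

We will show that the one-sidedness can be removed by a simple device. If
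the Fourier transform of a distribution $v$ decays in one of the two
directions $\pm e$, then the product
$$
 \hat v(k+\lambda e)\, \overline{\hat v(l-\lambda e)}
$$
decays for $\lambda \to +\infty$ and also for $\lambda \to -\infty$, because
in each case one of its factors does. It is therefore the Fourier transform
of a regular function of one real variable, essentially a Wigner transform
of $v$. With suitable cut-offs this function is real analytic on an interval
and vanishes on a part of it. It must then vanish throughout, and this
forces $v$ to vanish. The resulting proof involves no holomorphic functions,
no FBI transform and no calculus of wavefront sets. Apart from the
definition of the analytic wavefront set on a manifold, it uses only
elementary distribution theory and Taylor's formula.

Several ingredients are taken from earlier work. The closest is
H\"ormander's proof just mentioned, from which we borrow the coordinates
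that put the support inside a paraboloid and the integration over
hyperplanes against analytic weights; these ideas go back to Holmgren. The
cut-off functions are those of Ehrenpreis, used as in
\cite[Lemma~8.4.4]{Hor}. The passage to matrix elements by the
Cauchy-Schwarz inequality follows \cite{SVW}. Multiplying a function by its
reflection in order to symmetrize its decay is an old trick of function
theory, but we have not found it used for the present purpose.

Sec.~2 contains all the analysis, in the form of a uniqueness result for
distributions which are dominated by a positive kernel. In Sec.~3 we recall
the description of quantum fields and the \amsc. The Reeh-Schlieder theorem
is stated and proved in Sec.~4.

\section{Microlocal analysis for distributions dominated by a positive kernel}

For $u \in \DiE(\rz^d)$ we write $\hat u(k) = u(e^{-\I k \cdot x})$ and
$\overline u(f) = \overline{u(\overline f)}$. Throughout, $N = 1,2,\ldots$,
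and $C$ stands for positive constants which are independent of $N$ and may
change from one occurrence to the next. We use the same definition of the
analytic wavefront set as \cite{SVW}, namely \cite[Def.~8.4.3]{Hor}.

\begin{definition}\label{wfa}
 Let $Z$ be an open subset of a Euclidean space, $w \in \Di(Z)$,
 $z_0 \in Z$ and $K_0 \neq 0$. Then $(z_0,K_0) \notin \WF_A(w)$ means that
 there are an open cone $\Gamma \ni K_0$ and a bounded sequence $w_N$ in
 $\DiE(Z)$, equal to $w$ on a fixed neighbourhood of $z_0$, with
 \begin{equation}\label{decayw}
  |\hat w_N(K)| \leq (CN/|K|)^N, \qquad K \in \Gamma.
 \end{equation}
\end{definition}

Since the sequence is bounded, there is an integer $s \geq 0$ such that
\begin{equation}\label{polyw}
 |\hat w_N(K)| \leq C(1+|K|)^s \qquad \mbox{for all } K.
\end{equation}
On a real analytic manifold the definition is applied in analytic charts,
and the resulting subset of the cotangent bundle does not depend on the
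chart \cite[Thm.~8.5.1]{Hor}. This is needed already to formulate the \amsc,
and it is the only property of $\WF_A$ that we take for granted.

Let $X$ be a real analytic manifold. We say that $v \in \Di(X)$ is
{\sl dominated} by $w \in \Di(X \times X)$ if
\begin{equation}\label{dom}
 |v(f)|^2 \leq w(\overline f \otimes f), \qquad f \in \co(X).
\end{equation}
This inequality keeps its form in any chart, whether or not test functions
are divided by a positive volume density. It allows us to transfer the
estimate (\ref{decayw}) from $w$ to $v$.

\begin{lem}\label{cut}
 Let $Y \subset \rz^d$ be an open neighbourhood of $0$, let $v \in \Di(Y)$
 be dominated by $w$, and let $k_0 \neq 0$ satisfy
 $(0,-k_0;0,k_0) \notin \WF_A(w)$. Then there are $\epsilon > 0$, an integer
 $s \geq 0$, an open cone $V \ni k_0$ and distributions $v_N \in \DiE(Y)$
 such that $\supp(v_N) \subset \supp(v)$, $v_N = v$ for $|x| < \epsilon$, and
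 \begin{align}
  |\hat v_N(k)| &\leq C(1+|k|)^s, && k \in \rz^d, \label{polyv}\\
  |\hat v_N(k)| &\leq (CN/|k|)^N, && k \in V. \label{decayv}
 \end{align}
\end{lem}

\begin{proof}
 Take $\Gamma$ and $w_N$ from Def.~\ref{wfa}, with $w_N = w$ for
 $|x|,|y| < 4\epsilon$. Let $\chi$ be a real test function supported in
 $|x| < 3\epsilon$ and equal to $1$ for $|x| < 2\epsilon$. Let $\rho \geq 0$
 be a test function of integral $1$ supported in $|x| < \epsilon$, and let
 $\chi_N$ be the convolution of $\chi$ with $N$ copies of $N^d\rho(Nx)$.
 The $\chi_N$ are real, are supported in a fixed compact subset of
 $|x| < 4\epsilon$, and equal $1$ for $|x| < \epsilon$. Moreover,
 $|\partial^\alpha \chi_N| \leq \sup|\partial^\alpha \chi|$ and
 $$
  \hat\chi_N(p) = \hat\chi(p)\, \hat\rho(p/N)^N, \qquad
  |\hat\rho(p/N)| \leq \min(1, CN/|p|).
 $$
 In particular the sequence $\chi_N v$ is bounded in $\DiE(Y)$, so it
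 satisfies (\ref{polyv}) after increasing $s$ if necessary.

 Write $K = (-k,k)$ and $P = (p,q)$. Inserting
 $f = \chi_N e^{-\I k \cdot x}$ in (\ref{dom}) gives
 \begin{equation}\label{conv}
  |\widehat{\chi_N v}(k)|^2
  \leq w_N(\overline f \otimes f)
  = (2\pi)^{-2d} \int \hat w_N(K-P)\, \hat\chi_N(p)\, \hat\chi_N(q)\, dP.
 \end{equation}
 Choose $c > 0$ and an open cone $V \ni k_0$ so small that
 $K - P \in \Gamma$ and $|K-P| \geq |k|$ whenever $k \in V$ and
 $|P| \leq c|k|$. We claim that for $k \in V$ the modulus of the integrand
 is at most
 $$
  (CN/|k|)^N\, (1+|P|)^s\, |\hat\chi(p)\, \hat\chi(q)|.
 $$
 For $|P| \leq c|k|$ this follows from (\ref{decayw}). For $|P| > c|k|$ we
 have $|\hat w_N(K-P)| \leq C(1+|P|)^s$ by (\ref{polyw}), while
 $|\hat\rho(p/N)\hat\rho(q/N)| \leq CN/|k|$ because $|p|$ or $|q|$ exceeds
 $c|k|/2$. As $\hat\chi$ is rapidly decreasing, (\ref{conv}) is bounded by
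 $(CN/|k|)^N$. Hence $v_N := \chi_{2N} v$ has all the required properties.
\end{proof}

\begin{pro}\label{unique}
 Let $X$ be a connected real analytic manifold and let $v \in \Di(X)$ be
 dominated by $w$. Assume that for each $(x,k) \in T^*X \backslash 0$ at
 least one of the points $(x,-k;x,k)$ and $(x,k;x,-k)$ lies outside
 $\WF_A(w)$. If $v$ vanishes on a non-void open set, then $v = 0$.
\end{pro}

\begin{proof}
 Suppose not. Then $S := \supp(v)$ has a boundary point, since $X$ is
 connected. In an analytic chart around it, pick $b \notin S$ so close to it
 that the Euclidean distance $r$ from $b$ to $S$ is attained. After a rigid
 motion the distance is attained at $0$, and $b = -re$ with
 $e = (1,0,\ldots,0)$. Thus $2rx_1 + |x|^2 \geq 0$ on $S$. Near $0$ we may
 take $2rx_1 + 2|x|^2$ as a new first coordinate. In the new chart, with
 $x = (x_1,x')$,
 \begin{equation}\label{parab}
  0 \in S \subset \{ x_1 \geq |x'|^2 \}.
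 \end{equation}
 By assumption Lemma~\ref{cut} applies in this chart with $k_0 = e$ or with
 $k_0 = -e$. We put
 $$
  T_N := v_N \otimes \overline{v_N} \in \DiE(\rz^d \times \rz^d)
 $$
 and choose $\delta > 0$ with $\delta + \delta^2 < \epsilon^2$. Each $T_N$
 is supported in $S \times S$. By (\ref{parab}), a point
 $(x,y) \in S \times S$ has $x_1, y_1 \geq 0$, and if $x_1 + y_1 < \delta$
 then $|x|,|y| < \epsilon$. Therefore
 \begin{equation}\label{supports}
  T_N = 0 \ \mbox{ for } x_1+y_1 < 0, \qquad
  T_N = T_1 \ \mbox{ for } x_1+y_1 < \delta.
 \end{equation}

 Fix $k,l \in \rz^d$; from now on constants may depend on them. Define
 $a_N \in \DiE(\rz)$ by
 $$
  a_N(h) := T_N\big( h(x_1+y_1)\, e^{-\I k \cdot x + \I l \cdot y} \big).
 $$
 By (\ref{supports}), $a_N = 0$ on $(-\infty,0)$ and $a_N = a_1$ on
 $(-\infty,\delta)$. The Fourier transform of $a_N$ is
 $$
  \hat a_N(\lambda) = \hat v_N(k+\lambda e)\,
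  \overline{\hat v_N(l-\lambda e)}.
 $$
 There is a $\lambda_0 \geq 1$ such that for $|\lambda| \geq \lambda_0$,
 {\sl whatever the sign of $\lambda$}, one of the vectors $k+\lambda e$ and
 $l-\lambda e$ lies in $V$, and both have length between $|\lambda|/2$ and
 $2|\lambda|$. Using (\ref{decayv}) for that factor and (\ref{polyv}) for
 the other, we get
 $$
  |\hat a_N(\lambda)| \leq |\lambda|^s\, (CN/|\lambda|)^N, \qquad
  |\lambda| \geq \lambda_0.
 $$
 For $|\lambda| \leq \lambda_0$ we have $|\hat a_N(\lambda)| \leq C$ by
 (\ref{polyv}). Given $j \geq 0$, take $N = j+s+2$. By Fourier inversion
 $a_N$ is then a $C^j$ function, and
 \begin{equation}\label{deriv}
  |a_N^{(j)}| \leq \int |\lambda|^j\, |\hat a_N(\lambda)|\, d\lambda
  \leq C\lambda_0^{j+1} + 2(CN)^N \leq C^{j+1} j!
 \end{equation}
 with $C$ independent of $j$. In the last step we used
 $N^N \leq 3^N N! \leq 6^N (s+2)!\, j!$. So on $(-\infty,\delta)$ the
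 distribution $a_1$ is a smooth function with
 $|a_1^{(j)}| \leq C^{j+1} j!$ for all $j$, and by Taylor's formula it is
 real analytic there. As it vanishes on $(-\infty,0)$, it vanishes on
 $(-\infty,\delta)$.

 Now $\delta$ does not depend on $k$ and $l$. If
 $h \in \co((-\infty,\delta))$ and $h(0) = 1$, we have thus shown that the
 Fourier transform of $h(x_1+y_1)\,T_1$ vanishes at every point $(k,-l)$.
 Hence $T_1 = 0$ near the origin, and
 $|v(f)|^2 = T_1(f \otimes \overline f) = 0$ for all $f$ supported
 sufficiently close to $0$. This contradicts $0 \in S$.
\end{proof}

\section{Quantum fields and the analytic microlocal spectrum condition}

The setting is that of \cite{SVW}. A real analytic spacetime $M$ is a
connected real analytic manifold of dimension $n \geq 2$ with an analytic
Lorentzian metric, oriented and time-oriented. Its Borchers-Uhlmann algebra
$\mathcal{B}$ is the unital tensor algebra over $\co(M)$, with involution
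$(f_1 \otimes \cdots \otimes f_m)^* =
\overline f_m \otimes \cdots \otimes \overline f_1$.
A state $\omega$ is a normalized positive functional on $\mathcal{B}$ whose
restrictions to the tensor powers are distributions
$\omega_m \in \Di(M^m)$, the $m$-point functions. The GNS construction
provides a Hilbert space $\Hilbert$, a $*$-representation $\pi$ of
$\mathcal{B}$ and a vector $\Omega$ such that $\pi(\mathcal{B})\Omega$ is
dense and $\omega(A) = \langle \Omega, \pi(A)\Omega \rangle$. The quantum
field is $\Phi(f) := \pi(f)$ for $f \in \co(M)$.

The spectrum condition is expressed by the following sets $\Gamma_m$ from
\cite{BFK}. Consider points $x_1,\ldots,x_m \in M$ and a finite graph on
$\{1,\ldots,m\}$ whose edges join distinct vertices and come in oppositely
directed pairs $\sigma,\sigma^{-1}$.\footnote{An edge from a vertex to
itself would cancel against its inverse in (\ref{gamma}).} To an edge
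$\sigma$ from $i$ to $j$ assign a piecewise smooth curve from $x_i$ to $x_j$
and a parallel causal covector field $k_\sigma$ along it, future directed if
$i < j$. The edge $\sigma^{-1}$ carries the reversed curve and the field
$-k_\sigma$. Then $\Gamma_m$ consists of all
$(x_1,k_1;\ldots;x_m,k_m) \in T^*M^m \backslash 0$ such that, for some
choice of these data,
\begin{equation}\label{gamma}
 k_i = -\sum_{\sigma \ \mathrm{starting\ at}\ i} k_\sigma(x_i),
 \qquad i = 1,\ldots,m.
\end{equation}

\begin{definition}[\amsc, \cite{SVW}]
 The state $\omega$ obeys the analytic microlocal spectrum condition if
 $\WF_A(\omega_m) \subset \Gamma_m$ for every $m \geq 1$.
\end{definition}

Only one property of $\Gamma_m$ matters here. It was observed in \cite{BFK},
and we include the argument. The minus sign refers to the covectors.

\begin{lem}\label{sign}
 $\Gamma_m \cap -\Gamma_m = \emptyset$.
\end{lem}

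\begin{proof}
 Given a point of $\Gamma_m$, delete the edges with $k_\sigma = 0$. Some
 edges remain, and their parallel fields vanish nowhere. Let $i$ be the
 smallest vertex on a remaining edge. Then $k_j = 0$ for $j < i$, and $-k_i$
 is a non-empty sum of non-zero future directed causal covectors. So the
 first non-zero covector of a point of $\Gamma_m$ is past directed, whereas
 for a point of $-\Gamma_m$ it is future directed.
\end{proof}

\section{The Reeh-Schlieder property}

We can now prove the main result of \cite{SVW}.

\begin{theorem}\label{RST}
 Let $M$ be a real analytic spacetime and $\omega$ a state on its
 Borchers-Uhlmann algebra which obeys the \amsc. Then for every non-void
 open set $O \subset M$ the vectors
 $$
  \Phi(f_1) \cdots \Phi(f_m)\Omega, \qquad f_i \in \co(O), \quad m \geq 0,
 $$
 span a dense subspace of the GNS Hilbert space $\Hilbert$.
\end{theorem}

\begin{proof}
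 Let $\phi \in \Hilbert$, $\Vert \phi \Vert \leq 1$, be orthogonal to these
 vectors. Fix $m \geq 1$, put $X := M^m$, and define
 \begin{align*}
  v(f_1,\ldots,f_m) &:=
   \langle \phi, \Phi(f_1) \cdots \Phi(f_m)\Omega \rangle, \\
  w(f_1,\ldots,f_m,g_1,\ldots,g_m) &:=
   \omega_{2m}(f_m,\ldots,f_1,g_1,\ldots,g_m).
 \end{align*}
 If $f$ is a finite sum of products $f_1 \otimes \cdots \otimes f_m$, the
 Cauchy-Schwarz inequality gives
 $$
  |v(f)|^2 \leq \Vert \pi(f)\Omega \Vert^2 = w(\overline f \otimes f).
 $$
 In particular $v$ is continuous in each $f_i$, so by the Schwartz kernel
 theorem it is a distribution on $X$. Finite sums of products are
 sequentially dense among test functions. Hence $v$ is dominated by $w$ and
 vanishes on $O^m$.

 The distributions $w$ and $\omega_{2m}$ differ only by a permutation of the
 arguments, so the \amsc\ and Lemma~\ref{sign} give
 $\WF_A(w) \cap -\WF_A(w) = \emptyset$. The points $(x,-k;x,k)$ and
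 $(x,k;x,-k)$ are negatives of each other, and $X$ is connected. Therefore
 Prop.~\ref{unique} applies and $v = 0$. This holds for every $m \geq 1$,
 and $\phi$ is also orthogonal to $\Omega$. Thus $\phi$ is orthogonal to the
 dense subspace $\pi(\mathcal{B})\Omega$, and $\phi = 0$.
\end{proof}

\begin{rem}
 The \amsc\ entered only through
 $\WF_A(\omega_{2m}) \cap -\WF_A(\omega_{2m}) = \emptyset$, so the proof
 also covers this weaker hypothesis, which is pointed out in \cite{SVW}. It
 treats each $m$ separately, and shows that the closed span of the vectors
 with exactly $m$ field operators is independent of $O$. Local
 commutativity, field equations and global hyperbolicity play no role.
\end{rem}

\begin{rem}
 The same proof works for quasianalytic classes, an extension anticipated in
 \cite{SW1}; the corresponding uniqueness theorems for distributions can be
 found in \cite{Hor93,Fur}. Let $L_N$ be increasing, with $N \leq L_N$,
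 $L_{N+1} \leq CL_N$ and $\sum 1/L_N = \infty$. Define $\WF_L$ by writing
 $CL_N$ for $CN$ in (\ref{decayw}); it is again invariant under analytic
 changes of coordinates \cite[Thm.~8.5.1]{Hor}. If $\WF_L$ replaces $\WF_A$
 in the hypothesis, then (\ref{decayv}) holds with $CL_{2N}$ in place of
 $CN$. For $j \geq 1$ and $N = j+s+2$ we have
 $L_{2N} \leq CL_{2j} \leq C^{j+1}$, so (\ref{deriv}) becomes
 $|a_N^{(j)}| \leq C^{j+1} L_{2j}^{\,j}$. As $\sum 1/L_{2j} = \infty$, the
 Denjoy-Carleman theorem \cite[Thm.~1.3.8]{Hor} says that a function with
 these bounds on an interval is zero if it vanishes on a subinterval. The
 rest of the proof is unchanged.
\end{rem}

\end{document}
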